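# A short proof of the Guo–Sun theorem on Bialostocki's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Sun proved that if $n$ is even, then any $n$ integers whose sum is divisible by $n$ can be ordered so that $a_1+2a_2+\cdots+na_n$ is divisible by $n/2$. We prove this by one short induction on the modulus. The only tool is the solvability criterion for a linear congruence.

## 1. Introduction

Bialostocki [1, Conjecture 14] conjectured that if $n$ is even and $a_1,\dots,a_n$ and $w_1,\dots,w_n$ are zero-sum sequences in $\mathbb Z/n\mathbb Z$, then $\sum_k w_ka_{\sigma(k)}=0$ for some permutation $\sigma\in S_n$. Guo and Sun settled the following case.

**Theorem 1** (Guo–Sun [4]). *Let $n$ be a positive even integer, and let $a_1,\dots,a_n$ be integers with $\sum_k a_k\equiv0\pmod n$. Then there is $\sigma\in S_n$ such that*
$$\sum_{k=1}^n k\,a_{\sigma(k)}\equiv 0\pmod{n/2}.$$
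*Consequently, if the integers $w_1,\dots,w_n$ form an arithmetic progression with even common difference, then $\sum_k w_ka_{\sigma(k)}\equiv0\pmod n$ for some $\sigma\in S_n$.*

### Previous proofs

I know of three proofs. The second and third establish considerably stronger results.

* **Guo and Sun [4]** give the shortest of the three. They use the Erdős–Ginzburg–Ziv theorem and three inductions. The first proves a partition lemma with three cases, and the second proves a lemma for odd prime powers. The third treats powers of $2$ separately and combines coprime moduli by the Chinese remainder theorem.

* **Grynkiewicz, Philipp and Ponomarenko [3, Theorem 1.1]** prove, among other things, the following. If $G$ is a finite abelian group, $n>|G|$, and $a_1,\dots,a_n\in G$ do not all lie in a coset of a proper subgroup, then the sums $\sum_k ka_{\sigma(k)}$ cover $G$. They note that their theorem contains Theorem 1. Their proof is a double induction with an extensive case analysis, and it draws on Kneser's addition theorem.

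* **Nagy [5]** determines all sequences of length $n$ in $\mathbb Z/n\mathbb Z$ for which no sum $\sum_k ka_{\sigma(k)}$ is zero. He notes that for even $n$ these exceptional sequences attain the value $n/2$, so his result also implies Theorem 1. His proof is a long induction starting from the prime case, which Gács, Héger, Nagy and Pálvölgyi [2] proved with the Combinatorial Nullstellensatz.

### What is new

The contribution of this note is a new proof. For a list $X=(x_1,\dots,x_\ell)$ of integers, write
$$W(X)=x_1+2x_2+\cdots+\ell x_\ell,\qquad T_\ell=1+2+\cdots+\ell=\frac{\ell(\ell+1)}2 .$$
A *proper divisor* of $\ell$ is a positive divisor smaller than $\ell$. We prove the following statement, which has no zero-sum hypothesis.

**Theorem 2.** *Let $m$ be a proper divisor of $n$ that also divides $T_n$. Then any $n$ integers can be arranged in a list $X$ with $m\mid W(X)$.*

Theorem 2 can also be deduced from [3], so I make no claim of novelty for the statement. Its advantage is that it can be proved directly by induction.

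The idea is as follows. Rotating a block of $m$ terms with sum $s$ changes $W$ by $s$ modulo $m$. It therefore suffices to make $W$ divisible by $d=\gcd(s,m)$ while keeping that block together. If $s$ is not divisible by the *least* prime factor of $m$, then $d$ is odd and smaller than $m$. The induction hypothesis then applies both to the block and to its complement, whatever their terms are.

Guo and Sun already use rotation, and the device of subtracting a term and dividing by a common factor, in their lemma on odd prime powers. Concatenation of blocks is used in [3], [4] and [5]. The new step, as far as I know, is to choose the block as above and take $\gcd(s,m)$ as the next modulus. This removes the need for the Erdős–Ginzburg–Ziv theorem, the partition lemma, the separate treatment of prime powers and the Chinese remainder construction.

## 2. Proof of Theorem 2

We use induction on $m$, for all $n$ at once. The case $m=1$ is trivial. Let $m>1$, let $p$ be the least prime factor of $m$, and let $a_1,\dots,a_n$ be the given integers.

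**Choose a block.** Subtracting $a_1$ from every term changes $W$ by $-a_1T_n\equiv0\pmod m$ in every arrangement, so we may assume $a_1=0$. If all terms are now $0$, we are done. Otherwise it suffices to treat the terms divided by their greatest common divisor, so we may assume $p\nmid a_j$ for some $j\ne1$. Since $n>m$, we can pick $m-1$ terms with indices other than $1$ and $j$. Adjoining a suitable one of $a_1,a_j$ gives a list $A$ of $m$ terms whose sum $s$ is not divisible by $p$. Let $B$ be the list of the remaining $n-m$ terms.

**Apply induction.** Put $d=\gcd(s,m)$. Since $p\nmid d$, we have $d<m$. Also $d$ is odd, because $p=2$ whenever $m$ is even. As $n-m$ is a positive multiple of $m$, the number $d$ is an odd proper divisor of the lengths of both $A$ and $B$. An odd divisor of $\ell$ divides $T_\ell$, so by induction we can order $A$ and $B$ with $d\mid W(A)$ and $d\mid W(B)$. Their concatenation $AB$ then satisfies
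$$W(AB)=W(A)+W(B)+m\cdot(\text{sum of }B)\equiv0\pmod d.$$

**Rotate.** Moving the last term $y$ of $A$ to the front of $A$ changes $W(AB)$ by $s-my\equiv s\pmod m$. Since $d=\gcd(s,m)$ divides $W(AB)$, there is an integer $t\ge0$ with
$$W(AB)+ts\equiv0\pmod m .$$
Making the move $t$ times gives the required list. $\square$

## 3. Proof of Theorem 1

The number $m=n/2$ is a proper divisor of $n$ and divides $T_n=m(n+1)$. By Theorem 2 there is $\sigma\in S_n$ with $\sum_k ka_{\sigma(k)}\equiv0\pmod{n/2}$.

If $w_k=u+2vk$ with $u,v\in\mathbb Z$, then for the same $\sigma$,
$$\sum_{k=1}^n w_ka_{\sigma(k)}=u\sum_{k=1}^n a_k+2v\sum_{k=1}^n k\,a_{\sigma(k)}\equiv0\pmod n .$$
This is the only place where the hypothesis $\sum_k a_k\equiv 0\pmod n$ is used. $\square$

## 4. Remarks

1. For $n\ge2$, Theorem 2 covers every positive divisor $m$ of $n$ for which its conclusion holds. The list $(1,\dots,1)$ shows that $m\mid T_n$ is necessary. Every arrangement of $(1,-1,0,\dots,0)$ has $0<|W|<n$, so $m<n$ is necessary too.

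2. For even $n$, the progression $w_k=u+ck$ has sum $nu+cT_n\equiv cn/2\pmod n$. It is therefore zero-sum modulo $n$ exactly when $c$ is even. Thus Theorem 1 is the entire arithmetic-progression case of Bialostocki's conjecture. Nothing is claimed here about general weights.
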